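\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Inverse scattering for $\delta$-shell interactions]{Inverse scattering at a fixed energy for Dirac operators with $\delta$-shell interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the scattering matrix at one energy determines, up to an explicit gauge, any finite system of possibly nested smooth $\delta$-shells, their variable electrostatic and Lorentz scalar strengths, and piecewise analytic potentials between them. This holds at every energy for non-critical strengths. If critical strengths occur, it holds for every self-adjoint realization at almost every energy, and an invisible pair of shells shows that exceptional energies exist. For constant non-critical strengths we also give a reconstruction formula.
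\end{abstract}

\maketitle

\section{Introduction}

Forces on a relativistic particle are observed through scattering, and so one wants to know whether the scattering matrix determines them. We study this question for forces concentrated on surfaces, that is, for operators in $L^2(\R^3)^4$ with the formal expression
\[
A=-i\alpha\cdot\nabla+\beta+V+(\eta I_4+\tau\beta)\delta_\Gamma .
\]
Here $\Gamma$ is a union of closed surfaces, the real functions $\eta$ and $\tau$ are the electrostatic and the Lorentz scalar strength, and $V$ is a regular potential of the same matrix type. Precise definitions are given in Section~\ref{sec3}.

Shell interactions were introduced for spheres in \cite{DES} and for general surfaces in \cite{AMV14,AMV15,BEHL}. Their behaviour is governed by $d=\eta^2-\tau^2$. For $d=-4$ the shell is impenetrable, as in the MIT bag model. In the critical case $d=4$ the transmission problem is not elliptic. Sobolev regularity is then lost \cite{BH,OV}, and a new interval of essential spectrum appears, which may overlap the free continuum \cite{BP,BBHP}. For $V=0$ and constant non-critical strengths, Behrndt, Holzmann, Mantile and Posilicano \cite{BHMP} solved the direct scattering problem. They obtained a limiting absorption principle off a null set of energies, completeness of the wave operators, and a formula for the scattering matrix $S(\lambda)$.

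The inverse problem at a fixed energy is well understood for Dirac operators with regular potentials \cite{Iso,NT,ST}, and for Schr\"odinger operators with $\delta$-shells \cite{CG,MP}. There has also been decisive recent progress on the Calder\'on problem with local data for smooth second order equations \cite{OAI,Car}. These results do not apply here. For a first order operator a $\delta$-shell is not a perturbation of lower order, since it reflects waves of arbitrarily high frequency, and at critical strength there is no elliptic theory. To our knowledge no inverse scattering theorem for Dirac shells has been published.

Our first main result, Theorem~\ref{main}, states that $S(\lambda)$ at a single energy determines $\Gamma$, and determines $\eta,\tau,V$ up to multiplication of the spinors by a locally constant matrix
\[
g=\pm e^{s\beta},\qquad s\in\R .
\]
The number of shells and their nesting are among the unknowns. The strengths may vary, change sign, and be critical on an arbitrary closed set. The signs in $g$ give the known equivalence $(\eta,\tau)\sim-4(\eta,\tau)/d$, see \cite{Mas,BEHL}. The parameter $s$ can jump only across a shell which is critical at every point. The congruence by $e^{s\beta}$ was studied for other purposes in \cite{DP}.

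The only condition on $\lambda$ is a weak form of the limiting absorption principle. It holds at every energy in the non-critical case, and at almost every energy in general. It cannot be omitted: in Proposition~\ref{cloak} we construct two critical spheres and a potential for which $S(\lambda)=I$ at a prescribed energy. This construction transfers the complementary media of \cite{NMM,Ng} to the Dirac equation.

The proof removes the shells one at a time, as in the work of Kohn and Vogelius \cite{KV}, Isakov \cite{Isa}, and Lee and Uhlmann \cite{LU}. Those arguments use elliptic estimates at each interface. The new point is a substitute for them. On a dense set of cones in $T^*\Gamma$, the transmission problem either has a parametrix with finite loss of derivatives, or it has quasimodes of infinite order. The limiting absorption principle excludes the quasimodes. We therefore need neither the operator domain nor completeness of the wave operators.

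Our second main result, Theorem~\ref{formula}, concerns the operators of \cite{BHMP}. It characterizes the points enclosed by the shell through a series built from $S(\lambda)$. We use the factorization method of Kirsch and Grinberg \cite{KG}, which requires a sign condition and normally excludes interior eigenvalues. Both difficulties disappear when only the helicity preserving part of $S(\lambda)$ is used, provided that $\eta\lambda+\tau\neq0$.

We do not treat stability, and in Theorem~\ref{main} we do not treat potentials that are merely smooth between the shells.

Section~\ref{sec2} collects facts on the free operator and on boundary layers. Section~\ref{sec3} introduces the operators and their scattering matrices. Uniqueness is proved in Section~\ref{sec4}, and the reconstruction formula in Section~\ref{sec5}.

\subsection*{Notations}
We use the standard Dirac matrices $\alpha_j=\left(\begin{smallmatrix}0&\sigma_j\\ \sigma_j&0\end{smallmatrix}\right)$ and $\beta=\operatorname{diag}(I_2,-I_2)$, and write $D=-i\alpha\cdot\nabla$. Scalar products are linear in the first entry. On a closed connected surface, $\nu$ is the normal pointing out of the enclosed domain, and $N=i\alpha\cdot\nu$. Thus $N^*=-N$, $N^2=-I$ and $N\beta=-\beta N$. The subscripts $+$ and $-$ refer to the outer and the inner side. The energy $\lambda$ is real with $|\lambda|>1$, and $k=\sqrt{\lambda^2-1}$.

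\section{Preliminaries}\label{sec2}

\subsection{The free Dirac operator}
Let $A_0=D+\beta$ on $H^1(\R^3)^4$. The limit $G_0=(A_0-\lambda-i0)^{-1}$ exists as an operator from $\langle x\rangle^{-2}L^2$ to $\langle x\rangle^{2}H^1$, see \cite[Proposition~2.3]{BHMP}. Put
\[
\Pi(\xi)=\tfrac12\big(I+\lambda^{-1}(k\,\alpha\cdot\xi+\beta)\big),\qquad
\mathfrak h=\{p\in L^2(\mathbb S^2)^4:\Pi p=p\},
\]
and, for a compactly supported distribution $f$,
\[
(Lf)(\xi)=(k|\lambda|)^{1/2}\,\Pi(\xi)\widehat f(k\xi).
\]
Then $\im G_0=\pi L^*L$. The functions $L^*p$, $p\in\mathfrak h$, are entire solutions of $(A_0-\lambda)u=0$, called Herglotz waves. We use Rellich's lemma \cite{CK} in the following form: if $Lf=0$, then $G_0f$ and $G_0^*f$ vanish in the unbounded component of $\R^3\setminus\supp f$.

\subsection{Boundary layers}\label{layers}
Let $\Sigma$ be a closed connected $C^\infty$-surface, and let $t$ be the signed distance to it, positive outside. For $(x,\xi)\in T^*\Sigma\setminus0$ set
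\[
J=N\,\alpha\cdot\xi/|\xi|,\qquad \pi_\pm=\tfrac12(I\pm J).
\]
The matrix $J$ is a Hermitian involution. It anticommutes with $N$, commutes with $\beta$, and has trace zero on each eigenspace of $\beta$. Moreover, $\pi_-(x,-\xi)=\pi_+(x,\xi)$.

Operators on $\Sigma$ are matrices of classical pseudodifferential operators of integer order. Two of them are \emph{equal in} an open cone $\cV\subset T^*\Sigma\setminus0$ if their full symbols agree there.

\begin{lemma}\label{gauss}
Let $Z$ be a square matrix of such operators. Every non-empty open cone contains a non-empty open cone in which either $Z$ is invertible, or $Z\Xi=0$ for a column $\Xi\ne0$ of such operators.
\end{lemma}

\begin{proof}
If $Z=0$ in the cone, the claim is clear. Otherwise some entry has a first homogeneous term which does not vanish identically there. In a smaller cone this entry is elliptic, and hence invertible. Invertible row and column operations then bring $Z$ to the form $\operatorname{diag}(1,Z')$, and we use induction on the size. The column $\Xi$ obtained in this way is a column of an invertible matrix, so it is not zero.
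\end{proof}

A family of smooth functions depending on $h\in(0,1)$ is \emph{negligible} if all its derivatives are uniformly $O(h^\infty)$. A \emph{packet in} $\cV$ is a family
\[
b=e^{i\phi/h}b(x;h),\qquad b(x;h)\sim\sum_{n\ge n_0}h^nb_n(x).
\]
Here $\phi$ is real, and the amplitudes are supported in a compact set on which $(x,d\phi(x))\in\cV$. Operators map packets to packets, up to negligible terms. An operator vanishes in $\cV$ if and only if it maps every packet in $\cV$ to a negligible family.

We recall the Calder\'on--Seeley construction, see \cite{Se} and \cite[Section~20.1]{H}. Let $W$ be a matrix function which is smooth up to $\Sigma$ on the side $\pm$. Then there are an operator $C_\pm$ of order zero on $\Sigma$ and a Poisson operator $P_\pm$ with these properties:
\begin{itemize}
\item $C_\pm$ has principal symbol $\pi_\pm$, and $C_\pm^2-C_\pm$ is smoothing;
\item $P_\pm b$ has trace $C_\pm b$, and $(D+W)P_\pm$ is smoothing up to $\Sigma$.
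\end{itemize}
For a packet $b$ one has the expansion
\begin{equation}\label{poisson}
P_\pm b\sim e^{i\phi/h-|t||d\phi|/h}\Big(h^{n_0}\pi_\pm b_{n_0}(x)+\sum_{n>n_0}h^nq_n(x,|t|/h)\Big),
\end{equation}
where the $q_n$ are polynomials in the last variable. Up to a negligible term we may cut off $P_\pm b$ to any neighbourhood of the support of $b$, and we always do so. By \eqref{poisson},
\begin{equation}\label{lower}
\|t^2P_\pm b\|_{L^2}=O(h^\infty)\quad\Longrightarrow\quad C_\pm b\ \text{is negligible}.
\end{equation}

Since $\alpha\cdot\nu$ is invertible, one can solve for Taylor coefficients in $t$. Given a smooth $b$ on $\Sigma$ and a smooth $r$ on one side, this yields $\varphi=\vartheta(t)(b+t\varphi_1+t^2\varphi_2)$, with a cutoff $\vartheta$, such that
\begin{equation}\label{taylor}
\varphi|_\Sigma=b,\qquad (D+W)\varphi-r=O(t^2).
\end{equation}
The coefficients $\varphi_1,\varphi_2$ are obtained from $b$ and $r$ by differential operators. In particular, $\varphi$ is negligible if $b$ and $r$ are.

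\begin{lemma}\label{cauchy}
Let $W$ be Hermitian and real analytic near $\Sigma$. Let $\chi\in t^{-2}L^2$ solve $(D+W)\chi=0$ in a thin inner collar of $\Sigma$. Assume that $\langle\chi,(D+W)\varphi\rangle=0$ for all $\varphi$ which are smooth up to $\Sigma$, vanish near the other end of the collar, and satisfy $(D+W)\varphi=O(t^2)$. Then $\chi=0$.
\end{lemma}

\begin{proof}
Interior estimates give $|\chi|\le C|t|^{-4}$ near $\Sigma$. The equation has the form $\partial_t\chi=\mathcal A(t)\chi$, with a tangential differential operator $\mathcal A(t)$ of first order. Each integration in $t$ therefore gains one power of $t$ and loses one tangential derivative. Hence $\chi$ is continuous up to $t=0$ with values in some space $H^{-n}(\Sigma)^4$.

By Green's formula the hypothesis says that $\langle N\chi(0),\varphi|_\Sigma\rangle=0$, and by \eqref{taylor} the trace $\varphi|_\Sigma$ is arbitrary. So $\chi(0)=0$, and the extension of $\chi$ by zero solves the equation across $\Sigma$. This extension is analytic, and thus it vanishes.
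\end{proof}

\section{Dirac operators with shell interactions and their scattering matrices}\label{sec3}

\begin{definition}\label{config}
A \emph{configuration} $(\Gamma,B,V)$ consists of the following data.
\begin{itemize}
\item[$(i)$] A finite, possibly empty, union $\Gamma$ of disjoint closed connected $C^\infty$-surfaces.
\item[$(ii)$] A function $B=\eta I_4+\tau\beta$ with $\eta,\tau\in C^\infty(\Gamma;\R)$, which is non-zero on a dense subset of $\Gamma$. Put $d=\eta^2-\tau^2$. Each component of $\Gamma$ is either \emph{penetrable}, which means that $d\ne-4$ everywhere on it, or \emph{confining}, which means that $d\equiv-4$.
\item[$(iii)$] A potential $V=v_0I_4+v_1\beta$ with real functions $v_0,v_1$. It vanishes in the unbounded component of $\R^3\setminus\Gamma$. From every other component it extends real analytically to a neighbourhood of the closure.
\end{itemize}
\end{definition}

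The shell condition is $-N(f_+-f_-)+\frac12B(f_++f_-)=0$, or equivalently
\begin{equation}\label{shell}
(I+X)f_+=(I-X)f_-,\qquad X=\tfrac12NB,\qquad X^2=-d/4 .
\end{equation}
On a penetrable component it reads $f_+=Rf_-$, where
\begin{equation}\label{R}
R=a-NQ,\qquad R^{-1}=a+NQ,\qquad a=\frac{4-d}{4+d},\qquad Q=\frac{4B}{4+d}.
\end{equation}
One has $R^*NR=N$. Note that $R=\pm I$ only if $B=0$, and that $a=0$ exactly at the critical points.

On a confining component, \eqref{shell} decouples, and the outer condition is $(I+X)f_+=0$. There we put $R=I-X$, so that the permitted outer traces are the functions with values in $\ran R$. Whatever such a component encloses has no influence on scattering, and we discard it. Thus we assume that confining components enclose no further components, and we work in $L^2(\cO)^4$. Here $\cO$ is $\R^3$ without the closed domains bounded by the confining components.

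Let $A_{\min}$ act as $D+\beta+V$ on those $f\in H^1(\cO\setminus\Gamma)^4$ which satisfy the shell conditions. This operator is symmetric. It commutes with the antiunitary time reversal $f\mapsto\operatorname{diag}(\sigma_2,\sigma_2)\overline f$, so its deficiency indices are equal. A \emph{realization} $A$ is any self-adjoint extension of $A_{\min}$. We write
\[
W=\beta+V-\lambda,\qquad \rho=\min(1,\operatorname{dist}(\cdot,\Gamma)),\qquad \varpi=\rho^2\langle x\rangle^{-2}.
\]

\begin{definition}
The energy $\lambda$ is \emph{admissible} for $A$ if $\varpi(A-\lambda-i\varepsilon)^{-1}\varpi$ converges weakly as $\varepsilon\searrow0$. The limit defines a bounded operator $G:\varpi L^2\to\varpi^{-1}L^2$.
\end{definition}

Let $\theta$ be a smooth function which vanishes on a ball containing $\Gamma$ and equals one outside a larger ball $\mathsf B$. Put $T=[D,\theta]=-i\alpha\cdot\nabla\theta$. For $\im z>0$ one has
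\begin{equation}\label{glue}
\begin{split}
\theta(A-z)^{-1}&=(A_0-z)^{-1}\big(\theta+T(A-z)^{-1}\big),\\
(A-z)^{-1}\theta&=\big(\theta-(A-z)^{-1}T\big)(A_0-z)^{-1}.
\end{split}
\end{equation}
The following proposition is proved by classical arguments.

\begin{proposition}\label{lap}
\begin{itemize}
\item[$(i)$] For every realization, almost every $\lambda$ is admissible.
\item[$(ii)$] If $d\ne4$ everywhere on $\Gamma$, then $A_{\min}$ is self-adjoint, and every $\lambda$ with $|\lambda|>1$ is admissible.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ Let $E_n$ be the spectral projection of $A$ for $[-n,n]$. If $f\in\ran E_n$, then $A^jf=(D+\beta+V)^jf$ away from $\Gamma$. Interior estimates in balls of radius $\rho(x)/2$ give $|f(x)|\le C_n\rho(x)^{-3/2}\|f\|$. Since $\varpi\rho^{-3/2}\in L^2$, the operator $\varpi E_n$ is Hilbert--Schmidt.

By the Birman--Entina theorem \cite[Section~6.1]{Y}, the operator $K(A-\lambda-i\varepsilon)^{-1}K^*$ converges for almost every $\lambda$ whenever $K$ is Hilbert--Schmidt. We apply this to $K=\varpi E_n$. The remaining part of the resolvent is holomorphic near $(-n,n)$.

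$(ii)$ Let $f_\pm\in\ran\pi_\pm$ satisfy \eqref{shell}. Then $(J+X)(f_++f_-)=0$. Since $(J+X)^2=1-d/4\neq0$, we get $f_\pm=0$. Thus the Shapiro--Lopatinskii condition holds, and $A_{\min}$ is self-adjoint by elliptic regularity; cf.\ \cite{Rab}.

Suppose that $\psi$ is locally piecewise $H^1$, satisfies the shell conditions and $(D+W)\psi=0$, and that $\theta\psi=G_0T\psi$. Its flux through a large sphere is zero by Green's formula. This flux also equals $2\pi\|LT\psi\|^2$. So $\psi$ vanishes near infinity. Analytic continuation and the relation $f_-=R^{-1}f_+$ then give $\psi=0$ in all of $\cO$.

Now let $f\in\varpi L^2$ and $\psi_\varepsilon=(A-\lambda-i\varepsilon)^{-1}f$. By \eqref{glue} and elliptic estimates, a bound on $\psi_\varepsilon$ in $L^2(\mathsf B\cap\cO)$ implies a bound in $\langle x\rangle^2L^2$ and local compactness. If there were no such bound, a normalized subsequence would converge to a non-zero $\psi$ as above. Hence $\psi_\varepsilon$ is bounded. The difference of two limit points is again such a $\psi$, so $\psi_\varepsilon$ converges.
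\end{proof}

We call $\varphi\in\dom A_{\min}$ a \emph{test function} if it has bounded support and $(D+W)\varphi\in\varpi L^2$.

\begin{lemma}\label{left}
If $\lambda$ is admissible, then every test function satisfies
\begin{equation}\label{G}
G(D+W)\varphi=\varphi=G^*(D+W)\varphi .
\end{equation}
Consequently, if $f\in C_c^\infty(\cO\setminus\Gamma)^4$ and $\psi=Gf$ or $\psi=G^*f$, then $\langle\psi,(D+W)\varphi\rangle=\langle f,\varphi\rangle$.
\end{lemma}

\begin{proof}
The operators $\mp i\varepsilon(A-\lambda\mp i\varepsilon)^{-1}$ converge strongly to the projection $E$ onto $\ker(A-\lambda)$. Admissibility gives $\varpi E\varpi=0$, and so $E=0$. Now let $\varepsilon\searrow0$ in
\[
(A-\lambda\mp i\varepsilon)^{-1}(A-\lambda)\varphi=\varphi\pm i\varepsilon(A-\lambda\mp i\varepsilon)^{-1}\varphi .
\]
The last claim follows by duality.
\end{proof}

The scattering solution with incident Herglotz wave $u$ is $\psi=\theta u-GTu$. By \eqref{G} it does not depend on $\theta$. By \eqref{glue} it equals $u-G_0\Lambda u$ outside $\mathsf B$, where $\Lambda=\theta T+TGT$. The \emph{scattering matrix} records the amplitude of the outgoing part:
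\begin{equation}\label{S}
S(\lambda)=I-2\pi i\,L\Lambda L^*:\ \mathfrak h\to\mathfrak h .
\end{equation}
This is the usual stationary formula \cite{Y}, and we take it as the definition. For the operators of \cite{BHMP} the scattered wave is a single layer potential, and \eqref{S} is the matrix of \cite[Theorem~4.4]{BHMP}; see also Section~\ref{sec5}.

In what follows, ``$G_1=G_2$ on $U$'' means that $\langle G_1f,f'\rangle=\langle G_2f,f'\rangle$ for all $f,f'\in C_c^\infty(U)^4$.

\begin{lemma}\label{outer}
Let $\lambda$ be admissible for realizations of two configurations, and assume that $S_1(\lambda)=S_2(\lambda)$. Then $G_1=G_2$ on the unbounded component $U$ of $\R^3\setminus(\Gamma_1\cup\Gamma_2)$.
\end{lemma}

\begin{proof}
Use the same $\theta$ for both configurations and put $\Lambda'=\Lambda_1-\Lambda_2$. Let $f,f'$ be supported outside $\overline{\mathsf B}$. By \eqref{glue},
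\[
\langle(G_1-G_2)f,f'\rangle=-\langle G_0\Lambda'G_0f,f'\rangle .
\]
Since $L\Lambda'L^*=0$, Rellich's lemma gives $\langle G_0\Lambda'L^*p,f'\rangle=0$ for all $p\in\mathfrak h$. This means $L\Lambda'^*G_0^*f'=0$. A second application of Rellich's lemma gives $\langle f,G_0^*\Lambda'^*G_0^*f'\rangle=0$.

Hence $G_1=G_2$ outside $\overline{\mathsf B}$. For every $f\in C_c^\infty(U)^4$, the functions $(G_1-G_2)f$ and $(G_1^*-G_2^*)f$ solve the free equation in $U$. Analytic continuation, first in one variable and then in the other, finishes the proof.
\end{proof}

\section{Uniqueness at a fixed energy}\label{sec4}

For a constant matrix $g=\pm e^{s\beta}$ one has $gDg=D$. The substitution $f\mapsto gf$ therefore replaces
\begin{equation}\label{gauge}
(W,\,B,\,R,\,G)\qquad\text{by}\qquad(g^{-1}Wg^{-1},\ g^{-1}Bg^{-1},\ gRg^{-1},\ gGg).
\end{equation}
It preserves $d$, the matrix form of $W$ and $B$, the boundedness of $G$, and \eqref{G}. The next proposition uses no other property of $G$, so it also applies after such a substitution.

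\begin{proposition}\label{local}
Let $\lambda$ be admissible for realizations of two configurations. Let a small open set $\cN$ be divided by a component $\Sigma$ of $\Gamma_1$ or $\Gamma_2$ into an outer part $\cN_+$ and an inner part $\cN_-$. Assume for $j=1,2$ that either $\Gamma_j\cap\cN=\Sigma\cap\cN$, with $\cN_+$ on the outer side, or $\Gamma_j\cap\cN=\varnothing$. In the latter case put $B_j=0$ and $R_j=I$. If $W_1=W_2$ and $G_1=G_2$ on $\cN_+\subset\cO_1\cap\cO_2$, then the following holds on $\Sigma\cap\cN$.
\begin{itemize}
\item[$(i)$] If one of the two shells is confining, then $B_1=B_2$.
\item[$(ii)$] Otherwise $\gamma:=R_2^{-1}R_1$ is locally constant and has the form $\pm e^{s\beta}$. One has $s=0$ at every point where $d_1\ne4$ or $d_2\ne4$. Moreover, $W_1-\gamma W_2\gamma$ vanishes to infinite order on the inner side of $\Sigma\cap\cN$.
\end{itemize}
\end{proposition}

\begin{proof}
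Let $C_+,P_+$ belong to the common outer potential, and let $C^j_-,P^j_-$ belong to $W_j$ on the inner side. If the shell $j$ is confining, we define $C_-^j$ with the potential $0$ and omit all inner parts of functions. All cones lie over $\Sigma\cap\cN$.

We first note a consequence of \eqref{G}. Let $\varphi$ be a family which is smooth up to $\Sigma$ from both sides and supported in a fixed compact subset of $\cN$. Assume that it satisfies the shell condition $j$ up to a negligible error. Assume also that $(D+W_j)\varphi=f+r$ on both sides, where $r$ is negligible, $f=O(t^2)$ in $\cN_+$, and $f=0$ in $\cN_-$. By \eqref{taylor}, a negligible correction makes the shell condition exact and $r=O(t^2)$. The corrected family consists of test functions, and hence
\begin{equation}\label{quasi}
\|t^2(\varphi-G_jf)\|_{L^2(\cN_+)}=O(h^\infty).
\end{equation}

\emph{Step 1.} We claim that every cone contains a cone in which
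\[
Z=C_++R_2C_-^2(I-C_+)
\]
is invertible. In the confining case the principal symbol $\pi_++(I-X_2)\pi_-$ is invertible, because $X_2$ maps $\ran\pi_-$ to $\ran\pi_+$.

In the penetrable case, suppose that the second alternative of Lemma~\ref{gauss} occurs, so $Z\Xi=0$ and $\Xi\ne0$ in a cone $\cV$. If $C_+\Xi=0$ in $\cV$, then also $C^2_-(I-C_+)\Xi=0$, since $R_2$ is invertible. But $C_++C_-^2(I-C_+)$ has principal symbol $I$, so this would give $\Xi=0$. Thus there is a packet $b$ in $\cV$ such that $C_+\Xi b$ is not negligible. Put
\[
\varphi=P_+\Xi b\ \text{ in }\cN_+,\qquad \varphi=-P^2_-(I-C_+)\Xi b\ \text{ in }\cN_- .
\]
Since $Z\Xi=0$, we may apply \eqref{quasi} with $j=2$ and $f=0$. The result contradicts \eqref{lower}, and the claim is proved.

\emph{Step 2.} Let $b$ be a packet in a cone where $Z$ is invertible. Put $c=R_1C^1_-b$, $y=Z^{-1}c$ and $b'=(I-C_+)y$. Up to a negligible term,
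\[
c=C_+y+R_2C_-^2b'.
\]
By \eqref{taylor} choose $\varphi_+$ in $\cN_+$ with trace $c$ and with $f:=(D+W_1)\varphi_+=O(t^2)$. Consider the two families, written as pairs of outer and inner parts,
\[
\varphi_1=(\varphi_+,\ P^1_-b),\qquad \varphi_2=(\varphi_+-P_+y,\ P^2_-b').
\]
The family $\varphi_j$ satisfies the assumptions of \eqref{quasi} for the shell $j$, and the function $f$ is the same for both. It is a limit of functions in $C_c^\infty(\cN_+)^4$ in the norm $\|t^{-2}\cdot\|_{L^2}$, so $G_1f=G_2f$ in $\cN_+$. Subtracting the two estimates and using \eqref{lower}, we find that $C_+y$ is negligible. Thus
\begin{equation}\label{same}
R_1C^1_-b-R_2C^2_-b'\quad\text{is negligible}.
\end{equation}
By Step~1 the cones in question have a dense union. Hence a symbol identity that follows from \eqref{same} holds everywhere over $\Sigma\cap\cN$.

\emph{Step 3: proof of $(i)$.} By symmetry we may assume that the second shell is confining. Then $(I+X_2)R_2=0$, and \eqref{same} gives $(I+X_2)R_1\pi_-=0$. Replacing $\xi$ by $-\xi$ and adding, we obtain $(I+X_2)R_1=0$. So $R_1$ is not invertible, the first shell is confining as well, and $(I+X_2)(I-X_1)=0$. The part of this identity which anticommutes with $\beta$ is $X_2-X_1=0$.

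\emph{Step 4: the form of $\gamma$.} Now let both shells be penetrable. By \eqref{same},
\begin{equation}\label{cald}
(I-C_-^2)\gamma C^1_-=0\quad\text{over }\Sigma\cap\cN .
\end{equation}
The principal symbols at $\xi$ and $-\xi$ show that $\gamma$ commutes with $J$. By \eqref{R},
\[
\gamma=(a_1a_2-NQ_2NQ_1)+N(a_1Q_2-a_2Q_1).
\]
The first term is a real linear combination of $I$ and $\beta$, and so it commutes with $J$. The second term anticommutes with $J$, and therefore vanishes. From $\gamma^*N\gamma=N$ we get $\gamma=\pm e^{s\beta}$ with a smooth real function $s$. At a point where $a_1\ne0$ or $a_2\neq0$, the relation $a_1Q_2=a_2Q_1$ makes $R_1$ and $R_2$ proportional, so $s=0$ there.

\emph{Step 5: the lower order terms.} Extend $s$ to $\cN_-$ as a constant along normals, and put
\[
Y=\gamma^{-1}W_1\gamma^{-1}+i(\alpha\cdot\nabla s)\beta-W_2 .
\]
Then $(D+W_2+Y)\gamma=\gamma^{-1}(D+W_1)$. Let $b,b''$ be packets with the same phase and with $h$-independent amplitudes $b_0,b_0''$. Put
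\[
w=\gamma P^1_-b,\qquad w'=P^2_-\gamma C^1_-b,\qquad w''=P^2_-b''.
\]
By \eqref{cald} the trace of $w-w'$ is negligible. The functions $(D+W_2)(w-w')+Yw$ and $(D+W_2)w''$ are negligible too. Since $W_2$ is Hermitian, Green's formula gives $\langle Yw,w''\rangle=O(h^\infty)$.

If $Y=|t|^nY_n(x)+O(|t|^{n+1})$, then \eqref{poisson} yields
\[
\langle Yw,w''\rangle=n!\,h^{n+1}\int_\Sigma(2|d\phi|)^{-n-1}\langle Y_n\gamma\pi_-b_0,\pi_-b_0''\rangle\,d\sigma+O(h^{n+2}).
\]
The phase and the amplitudes are arbitrary, and $\gamma$ commutes with $\pi_-$. Hence
\begin{equation}\label{compress}
\pi_-Y_n\pi_-=0\quad\text{for all }(x,\xi).
\end{equation}

Take $n=0$. As $\beta$ commutes with $\pi_-$, the part of $Y_0$ which anticommutes with $\beta$ satisfies \eqref{compress} by itself. With $e=\nu\times\xi/|\xi|$ we obtain
\[
0=\pi_-(\alpha\cdot\nabla s)\pi_-=(e\cdot\nabla s)\,(\alpha\cdot e)\,\pi_- .
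\]
So $s$ is locally constant, and $Y$ is a linear combination of $I$ and $\beta$. The space $\ran\pi_-$ contains non-zero vectors from both eigenspaces of $\beta$. Therefore \eqref{compress} gives $Y_n=0$, and by induction this holds for all $n$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{main}
Let $A_1,A_2$ be realizations of configurations $(\Gamma_j,B_j,V_j)$. Let $\lambda$ be admissible for both, and assume that $S_1(\lambda)=S_2(\lambda)$. Then $\Gamma_1=\Gamma_2=:\Gamma$, and the confining components are the same. Moreover, there is a locally constant function $g=\pm e^{s\beta}$ on $\cO\setminus\Gamma$, equal to $I$ in the unbounded component, such that
\begin{align*}
g(\beta+V_2-\lambda)g&=\beta+V_1-\lambda&&\text{in }\cO\setminus\Gamma,\\
R_2\,g_-&=g_+R_1&&\text{on the penetrable components},\\
g_+B_2\,g_+&=B_1&&\text{on the confining components}.
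\end{align*}
The function $s$ jumps only across components on which $d_1\equiv d_2\equiv4$.
\end{theorem}

\begin{proof}
We proceed from the outside inwards. Call a component $U$ of $\R^3\setminus(\Gamma_1\cup\Gamma_2)$ \emph{matched} if the following two conditions hold.
\begin{itemize}
\item $U$ is unbounded, or it adjoins a common penetrable component $\Sigma_0$ of $\Gamma_1$ and $\Gamma_2$ from the inside.
\item For some constant $g=\pm e^{s\beta}$ one has $gW_2g=W_1$ and $G_2=gG_1g$ on $U$.
\end{itemize}
By Lemma~\ref{outer} the unbounded component is matched with $g=I$. Let $U$ be any matched component. After applying \eqref{gauge} to the first configuration we may assume that $g=I$.

Let $U_j$ be the component of $\R^3\setminus\Gamma_j$ which contains $U$. It lies on the outer side of each of its boundary components other than $\Sigma_0$. Suppose that a point $x\in\partial U$ belongs to $\Gamma_1$ but not to $\Gamma_2$. A small neighbourhood of $x$ satisfies the assumptions of Proposition~\ref{local} with $B_2=0$. By $(i)$ the first shell is not confining there. Since $d_2=0$, part $(ii)$ gives $R_1=\pm I$. Hence $B_1=0$ near $x$, contrary to Definition~\ref{config}. By symmetry, $\partial U\subset\Gamma_1\cap\Gamma_2$. So $U$ is relatively closed in $U_j$, and $U=U_1=U_2$.

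Let $\Sigma\ne\Sigma_0$ be a component of $\partial U$. It is a component of both $\Gamma_1$ and $\Gamma_2$, and we apply Proposition~\ref{local} at each of its points. If $\Sigma$ is confining for one configuration, then $B_1=B_2$ on $\Sigma$, and nothing more has to be shown.

Otherwise $\gamma=R_2^{-1}R_1$ is a constant of the form $\pm e^{s\beta}$, and $s=0$ unless $d_1\equiv d_2\equiv4$ on $\Sigma$. Let $U'$ be the component of $\R^3\setminus(\Gamma_1\cup\Gamma_2)$ which adjoins $\Sigma$ from the inside. By analyticity $W_1=\gamma W_2\gamma$ in $U'$, and so
\begin{equation}\label{inter}
(D+W_1)\gamma^{-1}=\gamma(D+W_2)\quad\text{in }U'.
\end{equation}
It remains to prove that $G_2=\gamma G_1\gamma$ on $U'$.

Let $\psi_j$ be $G_jf_j$ or $G_j^*f_j$, with $f_j\in C_c^\infty(U\cup U')^4$. Assume that $\psi_1=\psi_2$ in $U$ and $f_1=\gamma f_2$ in $U'$. We claim that $\psi_2=\gamma\psi_1$ in $U'$.

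By \eqref{inter}, the function $\chi=\psi_2-\gamma\psi_1$ solves $(D+W_2)\chi=0$ in $U'$. Take a two-sided collar of $\Sigma$ which avoids the supports of the $f_j$. Let $\varphi$ be as in Lemma~\ref{cauchy}, with $W=W_2$. By \eqref{taylor} choose $\varphi_+$ in the outer collar with trace $R_2\varphi|_\Sigma$ and $(D+W_2)\varphi_+=O(t^2)$. Then $(\varphi_+,\varphi)$ is a test function for the second configuration, and $(\varphi_+,\gamma^{-1}\varphi)$ is one for the first. We subtract the two identities given by Lemma~\ref{left}. The outer terms cancel, and \eqref{inter} leaves $\langle\chi,(D+W_2)\varphi\rangle=0$. So $\chi=0$ near $\Sigma$ by Lemma~\ref{cauchy}, and then in $U'$ by analyticity. This proves the claim.

Taking $f_1=f_2=f$ with support in $U$, we get $G_2f=\gamma G_1f$ in $U'$. By duality, $G_2^*f'=G_1^*\gamma f'$ in $U$ for every $f'\in C_c^\infty(U')^4$. Applying the claim again gives $G_2^*f'=\gamma G_1^*\gamma f'$ in $U'$.

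Thus $U'$ is matched. For the original configurations its constant is $\gamma g$, and \eqref{gauge} gives the asserted relation between $R_1$ and $R_2$. After finitely many steps all components of $\cO_1\setminus\Gamma_1$ and of $\cO_2\setminus\Gamma_2$ have been reached.
\end{proof}

\begin{corollary}\label{cor}
In the situation of Theorem~\ref{main}, assume one of the following.
\begin{itemize}
\item[$(a)$] No component of $\Gamma_1$ is critical at every point.
\item[$(b)$] $V_1=V_2=0$.
\item[$(c)$] The hypothesis of the theorem also holds at a second energy.
\end{itemize}
Then $\Gamma_1=\Gamma_2$ and $V_1=V_2$ in $\cO$. On each component either $B_2=B_1$, or $d_1$ has no zeros and $B_2=-4B_1/d_1$.
\end{corollary}

\begin{proof}
We show that $s=0$. In case $(a)$ this is part of the theorem. In case $(b)$ it follows from the invertibility of $\beta-\lambda$. In case $(c)$ the relations $R_2g_-=g_+R_1$ determine $g$, so $g$ is the same at both energies. Subtracting the two identities for the potentials gives $g^2=I$.

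Hence $V_1=V_2$, and $R_2=\pm R_1$ on the penetrable components. By \eqref{R}, $R_2=-R_1$ is equivalent to $B_2=-4B_1/d_1$.
\end{proof}

\begin{remark}
The gauge in Theorem~\ref{main} is a true symmetry of the equations. If $s=0$, then $g$ is unitary, and corresponding realizations have the same scattering matrix at all energies. If a shell is critical everywhere, then $R=-\frac12NB$. We may replace $B$ by $Be^{-s\beta}$ on it and apply \eqref{gauge} with $g=e^{s\beta}$ to everything that it encloses. The result is again a configuration. Its solutions at the energy $\lambda$ correspond bijectively to those of the original one, and they are unchanged outside the shell.
\end{remark}

By Proposition~\ref{lap}, admissibility is automatic for non-critical strengths, and it fails at most on a null set in general. The next example shows that the theorem can be false on this null set. Note that \eqref{S} makes sense whenever $T(A-\lambda-i\varepsilon)^{-1}T$ converges weakly.

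\begin{proposition}\label{cloak}
Fix $\lambda$. Let $\Gamma$ consist of the spheres $|x|=1$ and $|x|=2$, with $\eta=2$ and $\tau=0$ on both, and let
\[
V=\begin{cases}3(\beta-\lambda),&|x|<1,\\ 4|x|^{-2}(\beta+\lambda)-(\beta-\lambda),&1<|x|<2,\\ 0,&|x|>2.\end{cases}
\]
Choose $\theta$ so that it vanishes for $|x|\le5$. Then, for every realization, the limit defining \eqref{S} exists and $S(\lambda)=I$.
\end{proposition}

\begin{proof}
Here $R=-N$. The Kelvin transform
\[
(K_rf)(x)=ir^2|x|^{-3}(\alpha\cdot x)\,f(r^2x/|x|^2)
\]
satisfies $DK_r=-r^2|x|^{-2}K_rD$ and $\beta K_r=-K_r\beta$. On the sphere $|x|=r$ one has $K_rf=Nf$. Moreover, $K_1K_2f=-4f(4\,\cdot)$.

Let $f\in L^2$ have compact support in $\{|x|\ge5\}$, and put $z=\lambda+i\varepsilon$ and $u_\varepsilon=(A_0-z)^{-1}f$. Define $\psi_\varepsilon$ to be $u_\varepsilon$ for $|x|>2$, $K_2u_\varepsilon$ for $1<|x|<2$, and $K_1K_2u_\varepsilon$ for $|x|<1$. Then $\psi_\varepsilon\in\dom A_{\min}$. By the choice of $V$,
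\[
(A-z)\psi_\varepsilon=f+\varepsilon r_\varepsilon,
\]
where $r_\varepsilon$ is supported in $\{|x|\le2\}$ and converges in $L^2$ to some $r_0$. Hence
\[
(A-z)^{-1}f-\psi_\varepsilon=-\varepsilon(A-z)^{-1}r_\varepsilon\longrightarrow-iEr_0,
\]
where $E$ is the projection onto $\ker(A-\lambda)$. An eigenfunction is a square integrable solution of the Helmholtz equation for $|x|>2$, so it vanishes there. Thus $T(A-z)^{-1}T\to TG_0T$ strongly. The operator $\Lambda$ is therefore that of the empty configuration, whose scattering matrix is $I$.
\end{proof}

\section{A reconstruction formula}\label{sec5}

In this section $V=0$ and $\Gamma=\partial\Omega$, where $\Omega$ is a bounded open set of class $C^2$ and $\R^3\setminus\overline\Omega$ is connected. The strengths $\eta,\tau$ are constants with $d\ne4$. The confining case is included.

For $\varphi\in L^2(\Gamma)^4$ put $\mathcal S\varphi=G_0(\varphi\delta_\Gamma)$ and $L_\Gamma\varphi=L(\varphi\delta_\Gamma)$. The traces of $\mathcal S\varphi$ are
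\[
(\mathcal S\varphi)_\pm=M\varphi\pm\tfrac12N\varphi,
\]
where $M$ is bounded in $L^2(\Gamma)^4$ and $\im M=\pi L_\Gamma^*L_\Gamma$. Writing $\simeq$ for equality modulo compact operators, one has
\begin{equation}\label{M}
M^*\simeq M,\qquad M^2\simeq\tfrac14,\qquad \beta M\simeq-M\beta,\qquad NM\simeq-MN .
\end{equation}
For energies in the gap, these relations and the trace formula are in \cite{AMV14,AMV15,BEHL}. They extend to all energies because the kernel of $M$ changes only by weakly singular terms.

The function $u-\mathcal S\varphi$ satisfies the shell condition exactly when $(I+BM)\varphi=Bu$. By \eqref{M} we have $BMB\simeq dM$ and $(I\mp BM)(I\pm BM)\simeq1-d/4$. So $I+BM$ is a Fredholm operator.

If $\varphi=-BM\varphi$, then $\langle\varphi,M\varphi\rangle$ is real, and hence $L_\Gamma\varphi=0$. Likewise, $\chi=-M^*B\chi$ implies $L_\Gamma B\chi=0$. Thus $Bu$ is orthogonal to the cokernel of $I+BM$ for every $u\in\overline{\ran L_\Gamma^*}$. A generalized inverse therefore provides a bounded operator $\Lambda_\Gamma$ with
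\begin{equation}\label{Lam}
(I+BM)\Lambda_\Gamma u=Bu\quad\text{for }u\in\overline{\ran L_\Gamma^*},\qquad \Lambda_\Gamma\simeq\frac{B-dM}{1-d/4}.
\end{equation}
The scattering matrix is $S(\lambda)=I-2\pi iL_\Gamma\Lambda_\Gamma L_\Gamma^*$. This is the formula of \cite{BHMP}, now defined for every $\lambda$, including embedded eigenvalues.

Let $\Pi^+(\xi)=\frac12\big(I+\operatorname{diag}(\sigma\cdot\xi,\sigma\cdot\xi)\big)\Pi(\xi)$ be the projection onto positive helicity, and let $\mathfrak h^+=\Pi^+\mathfrak h$. The Herglotz waves of positive helicity have the form
\[
u=(f,cf),\qquad -i\sigma\cdot\nabla f=kf,\qquad c=(\lambda-1)/k .
\]
Since $(1-c^2)/(1+c^2)=1/\lambda$, any two of them satisfy pointwise
\begin{equation}\label{hel}
\langle Bu,u'\rangle=(\eta+\tau/\lambda)\langle u,u'\rangle .
\end{equation}
Let $H$ be the restriction of $L_\Gamma^*$ to $\mathfrak h^+$, let $\cX\subset L^2(\Gamma)^4$ be the closure of its range, and let $\mathcal T$ be the compression of $\Lambda_\Gamma$ to $\cX$. Every Herglotz wave satisfies Cauchy's formula
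\begin{equation}\label{cf}
u\,1_\Omega=\mathcal S(Nu).
\end{equation}
In particular, $H$ is injective.

\begin{lemma}\label{middle}
Let $\eta\lambda+\tau\ne0$. Then $\mathcal T\simeq(\eta+\tau/\lambda)/(1-d/4)$, and $\im\langle\mathcal Tu,u\rangle<0$ for all $u\in\cX\setminus\{0\}$.
\end{lemma}

\begin{proof}
Taking mean traces in \eqref{cf} shows that $\mathcal J=2MN$ is the identity on $\cX$. By \eqref{M} we have $\mathcal J^*M\simeq-M\mathcal J$. For $u,u'\in\cX$ one has $\langle Mu,u'\rangle=\langle\mathcal J^*Mu,u'\rangle$. So the compression of $M$ to $\cX$ equals its own negative modulo compact operators, and it is compact. The first claim now follows from \eqref{Lam} and \eqref{hel}.

Let $u\in\cX$ and $\varphi=\Lambda_\Gamma u$. Since $\varphi=B(u-M\varphi)$, the number $\langle\varphi,u-M\varphi\rangle$ is real. Hence
\[
\im\langle\mathcal Tu,u\rangle=\im\langle\varphi,M\varphi\rangle=-\pi\|L_\Gamma\varphi\|^2 .
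\]
Suppose that this vanishes. Then $\langle\varphi,u\rangle=0$, and $\mathcal S\varphi=0$ outside $\overline\Omega$ by Rellich's lemma. So $M\varphi=-\frac12N\varphi$, and $(I-\frac12BN)\varphi=Bu$. Multiplication by $I+\frac12BN$ gives
\[
(1+d/4)\varphi=Bu+\tfrac d2Nu .
\]
We pair this with $u$ and take real parts. The result is $\langle Bu,u\rangle=0$, and so $u=0$ by \eqref{hel}.
\end{proof}

\begin{theorem}\label{formula}
Let $d\ne4$, $|\lambda|>1$ and $\eta\lambda+\tau\ne0$. In $\mathfrak h^+$ define
\[
F=\frac1{2\pi i}\,\Pi^+\big(I-S(\lambda)\big)\Pi^+,\qquad F_\#=|\re F|+|\im F| .
\]
Then $F_\#$ is compact and injective. Let $(p_n)$ be an orthonormal basis of its eigenvectors, with eigenvalues $\mu_n>0$. Put $\phi_z(\xi)=e^{-ik\xi\cdot z}\,\Pi^+(\xi)(1,0,0,0)^\top$. Then
\[
\Omega=\Big\{z\in\R^3:\ \sum_n\frac{|\langle\phi_z,p_n\rangle|^2}{\mu_n}<\infty\Big\}.
\]
\end{theorem}

\begin{proof}
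We have $F=H^*\mathcal TH$, and $H$ is compact. We first derive the range identity, following \cite[Chapter~2]{KG}. By the polar decomposition of $H$, we can write $F=|H|\mathcal T'|H|$ with $\mathcal T'$ unitarily equivalent to $\mathcal T$. By Lemma~\ref{middle}, $\re\mathcal T'\simeq b$ for a real number $b\ne0$. We may assume that $b>0$; otherwise we argue with $-\re F$.

The operator $\re F$ then has finitely many negative eigenvalues, and their eigenvectors lie in $\ran|H|$. Hence $|\re F|=|H|(\re\mathcal T'+K)|H|$ with a self-adjoint $K$ of finite rank. Since $\ran|H|$ is dense, $\re\mathcal T'+K\ge0$. Therefore
\[
F_\#=|H|\big(\re\mathcal T'+K-\im\mathcal T'\big)|H| .
\]
By Lemma~\ref{middle} the operator in parentheses is non-negative, injective, and equal to $b$ modulo compact operators. So it is coercive. It follows that $\|F_\#^{1/2}p\|$ and $\|Hp\|$ are equivalent, and that $\ran F_\#^{1/2}=\ran H^*$.

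The series converges if and only if $\phi_z$ belongs to this range. Up to a constant factor, $\langle p,\phi_z\rangle$ is the first component $u_1(z)$ of $u=L^*p$. Thus convergence is equivalent to the estimate
\begin{equation}\label{point}
|u_1(z)|\le C\|u\|_{L^2(\Gamma)}\quad\text{for all Herglotz waves $u$ of positive helicity}.
\end{equation}
For $z\in\Omega$ this follows from \eqref{cf}.

Let $z\notin\Omega$. Put $y=z+\delta\omega$ with small $\delta>0$, where $\omega=\nu(z)$ if $z\in\Gamma$, and $\omega$ is any unit vector otherwise. Define
\[
f^y(x)=(-i\sigma\cdot\nabla+k)\Big(\frac{e^{ik|x-y|}}{4\pi|x-y|}\,(\sigma\cdot\omega)\binom10\Big),\qquad u^y=(f^y,cf^y).
\]
The compact set $\overline\Omega\cup\{z\}$ has connected complement and does not contain $y$. In a neighbourhood of this set, the scalar fundamental solution with pole $y$ is a locally uniform limit of scalar Herglotz waves \cite{CK}. Applying $-i\sigma\cdot\nabla+k$, we see that $u^y$ is a uniform limit on this set of Herglotz waves of positive helicity.

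So \eqref{point} would also hold for $u^y$. But $|u^y_1(z)|\ge c'\delta^{-2}$ with some $c'>0$, while $\|u^y\|_{L^2(\Gamma)}=O(\delta^{-1})$ as $\delta\searrow0$. Hence \eqref{point} fails.
\end{proof}

\end{document}
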